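\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Tiling the integers with prescribed gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakamigawa asked whether, given any list of positive integers, $\Z$ can be
partitioned into sets whose gaps are these integers in some order. We prove
that this is possible for every list of three gaps, which was the first open
case. We also prove it for almost every list of any given length.
\end{abstract}

\section{Introduction}

The \emph{gaps} of a set of integers $x_0<\dots<x_s$ are the differences
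$x_1-x_0,\dots,x_s-x_{s-1}$. Given a list $T=(d_1,\dots,d_s)$ of positive
integers, not necessarily distinct, a \emph{copy} of $T$ is a set whose gaps
are $d_1,\dots,d_s$ in some order. We say that $T$ \emph{tiles} a set if that
set is a disjoint union of copies of $T$.

The freedom to reorder the gaps matters. Translates and reflections of
$\{0,1,3,4\}$ cannot partition $\Z$, since nothing fits into the hole in the
middle. But $\{0,1,2,4\}$ and $\{3,5,6,7\}$ have the same gaps as this set, and
together they form an interval. So $(1,1,2)$ tiles an interval, and therefore
tiles $\Z$. What about $(1,3,5)$, or $(4,5,6)$? What about a long list with no
particular structure?

The following question is due to Nakamigawa (see \cite{cjk,kp,nak}).

\begin{qn}[Nakamigawa]\label{qn:main}
Does every finite list of positive integers tile $\Z$?
\end{qn}

The answer is known to be yes for lists of at most two gaps. Our first result
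settles the question for three gaps, that is, for sets of four points.

\begin{thm}\label{thm:three}
For all positive integers $a,b,c$, the list $(a,b,c)$ tiles $\Z$.
\end{thm}

For longer lists we do not answer Question~\ref{qn:main} in full, but we show
that any counterexample of a given length must lie on one of finitely many
hyperplanes. Call $T$ \emph{$K$-generic} if every relation $\sum m_id_i=0$ with
integer coefficients $|m_i|\le K$ has $\sum m_i=0$. Relations such as $d_1=d_2$
or $d_1+d_3=2d_2$ are thus allowed.

\begin{thm}\label{thm:generic}
For all integers $s\ge2$ and $N\ge1$ there is a number $K$ such that every
$K$-generic list $T$ of $s$ gaps tiles $\Z$. If, in addition, any two unequal
gaps differ by at least $D/N$, where $D$ is the sum of the gaps, then $T$ tiles
an interval of length $2(s+1)D$.
\end{thm}

For the first assertion one simply takes $N=1$. It follows that almost every
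list tiles, even if we prescribe how often the gaps repeat.

\begin{cor}\label{cor:almostall}
Fix positive integers $k_1,\dots,k_r$. For $v\in\{1,\dots,L\}^r$, let $T_v$ be
the list formed by writing each $v_i$ down $k_i$ times. Then, as $L\to\infty$,
all but $O(L^{r-1})$ of the lists $T_v$ tile $\Z$, and all but $o(L^r)$ of them
tile an interval.
\end{cor}

Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, which also
contains the reduction to a finite cyclic group that underlies both theorems.
Theorem~\ref{thm:generic} and its corollary are proved in
Section~\ref{sec:general}. Some problems that remain are collected in
Section~\ref{sec:conclusion}.

Let us describe the earlier work. With two gaps, reordering is the same as
reflecting, and the fact that a three-point set and its reflection tile $\Z$
goes back to Koutsk\'y and Sekanina \cite{ks}; see also Gordon \cite{gordon}
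and Meyerowitz \cite{mey}. Nakamigawa \cite{nak} treated several families of
lists with two distinct values, including those in which one of the values
occurs only once. Choi, Jung and Kim \cite{cjk} proved that $(a,b,c)$ tiles an
interval when $c$ is large enough in terms of $a$ and $b$. Kupavskii and Popova
\cite{kp} generalised most of these results to lists with any number of
distinct values, under hypotheses which require the values to grow rapidly. Our
results need no separation of scales.

\section{Sets of four points}\label{sec:three}

\subsection{Overview}

Throughout the paper $T=(d_1,\dots,d_s)$ with $s\ge2$, and $D=d_1+\dots+d_s$.
We write $\Z_M$ for the integers modulo $M$. Intervals such as $[0,D)$ are sets
of integers.

Suppose that we walk along $\Z$, using the gaps $d_1,\dots,d_s$ again and again
in a fixed order. Any $s+1$ consecutive points of the walk form a copy of $T$,
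and the whole walk consists of $s$ residue classes modulo $D$. So we would like
to partition $\Z_D$ into sets of this kind, which we will call simplices.
Unfortunately, $s$ need not divide $D$. The remedy is that two simplices which
differ in just one point form a set of $s+1$ residue classes, and this set can
also be tiled. Moreover, any one of the gaps can serve as the modulus in place
of $D$.

Sequences in which every $s+1$ consecutive points form a copy of $T$ were used
by Kupavskii and Popova \cite{kp}. The technique of passing to a finite
quotient, and repairing a divisibility obstruction there by means of one
distinguished direction, appears in work of Gruslys, Leader and Tan \cite{glt}.

Our main gain from working in a cyclic group is that we may multiply by a unit.
This changes the sizes of the gaps completely, while leaving the problem the
same. For three gaps the difficult case is when all of them are odd, and then
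one multiplication makes them satisfy the triangle inequality. After that we
can write down a partition explicitly.

\subsection{Lifting from a cyclic group}\label{subsec:lifting}

In this subsection $s$ is arbitrary. The \emph{steps} of $T$ are the $s+1$
integers $d_1,\dots,d_s,-D$. Observe that if the cyclic differences
\[
x_1-x_0,\ \dots,\ x_s-x_{s-1},\ x_0-x_s
\]
of some integers $x_0,\dots,x_s$ are the steps in any order, then
$\{x_0,\dots,x_s\}$ is a copy of $T$. Indeed, we can rotate the indices so that
$-D$ comes last.

Fix one step $e$, which we call the \emph{modulus}, and put $M=|e|$. Let
$u_1,\dots,u_s$ be the remaining steps in any order, so that their sum is $-e$.
Take any integer $x_0$, and put
\begin{equation}\label{eq:cell}
x_i=x_0+u_1+\dots+u_i\quad(1\le i\le s-1),\qquad x^*=x_{s-1}+u_1.
\end{equation}
If $x_0,\dots,x_{s-1}$ are distinct modulo $M$, their residues form a
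\emph{simplex} in $\Z_M$. If $x_0,\dots,x_{s-1},x^*$ are distinct modulo $M$,
their residues form a \emph{diamond}. When $e=-D$, a diamond is
\emph{unwrapped} if it can be written in this way with all of
$x_0,\dots,x_{s-1},x^*$ in $[0,D)$.

\begin{lem}\label{lem:lift}
If $\Z_M$ can be partitioned into simplices and diamonds, then $T$ tiles $\Z$.
If moreover $e=-D$ and all the diamonds are unwrapped, then $T$ tiles
$[0,2(s+1)D)$.
\end{lem}

\begin{proof}
We tile the preimage in $\Z$ of each part separately.

For a simplex, extend $x_0,\dots,x_{s-1}$ to a sequence indexed by $\Z$ by the
rule $x_{i+s}=x_i-e$. This sequence lists the preimage without repetition. The
cyclic differences of any $s+1$ consecutive terms are the steps of $T$, so we
just cut the sequence into blocks of $s+1$ terms.

For a diamond, write $X=\{x_0,\dots,x_{s-1},x^*\}$. Then $X\cup(X-e)$ is the
disjoint union of
\[
\{x_0,\ x_1,\ \dots,\ x_{s-1},\ x_0-e\}
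\quad\text{and}\quad
\{x^*,\ x_1-e,\ \dots,\ x_{s-1}-e,\ x^*-e\}.
\]
In the order shown, the cyclic differences of the first set are
$u_1,\dots,u_s,e$, and those of the second are $u_s,u_2,\dots,u_{s-1},u_1,e$.
So both are copies of $T$. Their translates by multiples of $2e$ partition the
preimage $X+e\Z$.

Now let $e=-D$. The sequence belonging to a simplex is increasing, so it meets
$[0,2(s+1)D)$ in $2s(s+1)$ consecutive terms, which again can be cut into
blocks. The preimage of an unwrapped diamond meets this interval in
$X+\{0,D,\dots,(2s+1)D\}$, which consists of $s+1$ disjoint translates of
$X\cup(X+D)$.
\end{proof}

We will also need a second description of diamonds. Note that a simplex can be
listed starting from any one of its points, by rotating $u_1,\dots,u_s$.

\begin{prop}\label{prop:twins}
Let $z,\ z+u,\ z+u+v,\ \dots$ be a simplex, listed so that its first two steps
are $u$ and $v$, and suppose that it does not contain the residue of $z+v$.
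Then adding this residue gives a diamond. If $e=-D$, $u<v$ and the interval
$(z+u,z+v]$ contains a multiple of $D$, then this diamond is unwrapped.
\end{prop}

\begin{proof}
Start at $z+v$, take the step $u$, then the last $s-2$ steps of the simplex,
and then $u$ again. This is a list of the form \eqref{eq:cell}. It ends with
$z-e$ and $z+u-e$, so it has the required residues. In the second assertion we
may translate by a multiple of $D$ so that $z+u<0\le z+v$. The list then
increases from $z+v\ge0$ to $z+u+D<D$.
\end{proof}

We call $z+u$ and $z+v$ the \emph{twins} of this diamond. Their roles are
symmetric.

\subsection{Filling an interval with pieces}

For the rest of this section $s=3$. Given positive integers $p,q$, write
$m=p+q$. A \emph{piece} is a translate of one of the sets
\[
\{0,p,m\},\quad \{0,q,m\},\quad \{0,p,m,m+p\},\quad \{0,q,m,m+q\},\quad
\{0,p,q,m\}.
\]
A positive integer $L$ is \emph{good} for $(p,q)$ if $[0,L)$ can be partitioned
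into pieces. Clearly a sum of good numbers is good. For example, $3$ and $4$
are good for $(1,1)$, and hence so is every $L\ge3$ other than $5$.

\begin{prop}\label{prop:good}
Let $e$ be a step of $T$ and let $M=|e|$. Suppose that two of the remaining
steps are congruent to $\mu p$ and $\mu q$ modulo $M$, where $\mu$ is a unit of
$\Z_M$. If $M$ is good for $(p,q)$, then $T$ tiles $\Z$.
\end{prop}

\begin{proof}
Partition $[0,M)$ into pieces, reduce modulo $M$ and multiply by $\mu$. Every
piece becomes a simplex or a diamond; for the last type of piece, when
$p\ne q$, this is Proposition~\ref{prop:twins}. Now apply Lemma~\ref{lem:lift}.
\end{proof}

So we need a supply of good numbers. We begin with a short range.

\begin{lem}\label{lem:short}
Let $p<q$ be coprime, and let $m+q\le L\le2m$. Then $L$ is good for $(p,q)$,
except possibly when $m$ is odd and $L=m+2p$. Furthermore, if $m$ is odd and
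$q<2p$, then $L=m+q-1$ is good as well.
\end{lem}

\begin{proof}
Put $\tau=L-m$, so that $p\le q-1\le\tau\le m$ in all cases. Partition $[0,L)$
into \emph{columns} $K_x$, $x\in[0,m)$, where $K_x=\{x,x+m\}$ if $x<\tau$ and
$K_x=\{x\}$ otherwise. Let the successor of $K_x$ be $K_y$, where
$y\equiv x+p\pmod m$. As $p$ is coprime to $m$, this arranges the columns in a
single cycle.

Consider the union of $K_x$ and its successor $K_y$. If $x<q$, it consists of
those of
\[
x,\quad x+p,\quad x+m,\quad x+m+p
\]
that are less than $L$, and so it is a piece provided that $x<\tau$. If
$x\ge q$, then $y=x-q<p\le\tau$. The union consists of those of
$y,\ y+q,\ y+m,\ y+m+q$ that are less than $L$, and so it is a piece. Thus any
two consecutive columns form a piece, with the sole exception of $K_{q-1}$ and
$K_{m-1}$ when $\tau=q-1$.

If $m$ is even then $\tau\ge q$, and we split the cycle into pairs. If $m$ is
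odd then $\tau\ne2p$, and we first remove three consecutive columns. When
$\tau>2p$ we use
\[
K_0\cup K_p\cup K_{2p}=\{0,p,m\}\cup\big(2p+\{0,q,m\}\big),
\]
and when $\tau<2p$ we use
\[
K_{m-1}\cup K_{p-1}\cup K_{2p-1}=(p-1)+\{0,p,q,m\}.
\]
The remaining columns are split into consecutive pairs. The exceptional pair
does not occur: if $\tau=q-1$ then $\tau<2p$, so $K_{m-1}$ has been removed.
\end{proof}

By adding such numbers together we can nearly always avoid the missing value.

\begin{lem}\label{lem:long}
Let $p<q$ be coprime, let $g$ be a positive integer, and let
$g(m+q)\le L\le2gm$. Then $L$ is good for $(p,q)$, except possibly in the
following cases:
\begin{enumerate}[(a)]
\item $(p,q)=(1,2)$;
\item $g=1$ and $L=3p+q$;
\item $g=2$, $p\ge2$, $q=p+1$ and $L=8p+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that none of (a), (b), (c) holds, and put $n=m+2p=3p+q$. Write $L$ as a
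sum of $g$ terms from $[m+q,2m]$, any two of which differ by at most $1$. By
Lemma~\ref{lem:short}, we are done unless $m$ is odd and some term equals $n$.
In that case $n\ge m+q$, so $q\le2p$, and in fact $q<2p$ since (a) fails. In
particular $p\ge2$. All the terms lie in $\{n-1,n,n+1\}$, and
Lemma~\ref{lem:short} shows that $n-2$, $n-1$ and $n+1$ are good.

Replace $n+n$ by $(n-1)+(n+1)$ as often as possible. We may suppose that
exactly one term $n$ is left. Since (b) fails, there are other terms. If one of
them is $n-1$, replace $n+(n-1)$ by $(n+1)+(n-2)$. So suppose that they all
equal $n+1$.

If $q\ge p+2$, then $n+2\le2m$ is good, and we replace $n+(n+1)$ by
$(n-1)+(n+2)$. Finally, let $q=p+1$, so that $n=4p+1$. Since (c) fails,
$g\ge3$, and we use
\[
n+(n+1)+(n+1)=3(3p+1)+(3p+2).
\]
Here $3p+1=m+q-1$ and $3p+2=m+q<n$ are both good.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:three}}

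Four lists will escape the general argument, so we deal with them now. In each
row of the table, the sets are copies of $T$ and together contain every residue
modulo $P$ exactly once. Their translates by multiples of $P$ therefore
partition $\Z$.
\[
\begin{array}{c|c|l}
T&P&\text{copies of }T\\ \hline
(1,2,2)&8&\{0,1,3,5\},\ \{2,4,6,7\}\\
(1,1,3)&12&\{0,1,2,5\},\ \{3,4,7,8\},\ \{6,9,10,11\}\\
(1,3,5)&16&\{0,3,8,9\},\ \{2,7,10,11\},\ \{12,15,20,21\},\ \{13,14,17,22\}\\
(1,7,11)&16&\{0,1,8,19\},\ \{4,5,12,23\},\ \{6,13,14,25\},\ \{15,26,27,34\}
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume that $\gcd(a,b,c)=1$, because the residue classes modulo a common
divisor can be tiled separately.

\medskip\noindent\emph{Case 1: two gaps are equal.} This case is contained in
\cite{nak}, but it takes only a line. The repeated gap is a unit modulo $D$, so
Proposition~\ref{prop:good} applies with $e=-D$ and $(p,q)=(1,1)$, unless
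$D=5$. The two lists with $D=5$ are in the table.

\medskip\noindent\emph{Case 2: the gaps are distinct and one of them is even.}
The four steps sum to zero and are not all even, so exactly two of them are
even. Call these $e$ and $e'$, where $|e|>|e'|$, and call the odd steps $u$ and
$v$. Take $e$ as the modulus. Let $H$ be the subgroup of $\Z_M$ generated by
$u+v\equiv-e'$. It consists of even residues, and $|H|\ge2$.

As $x+H$ runs over the cosets consisting of even residues, the sets
$(x+H)\cup(x+u+H)$ partition $\Z_M$. Each such set is listed without repetition
by the first $2|H|$ terms of
\[
x,\quad x+u,\quad x+u+v,\quad x+2u+v,\quad x+2u+2v,\quad\dots.
\]
Three consecutive terms form a simplex and four form a diamond. Since $2|H|$ is
a sum of $3$s and $4$s, Lemma~\ref{lem:lift} applies.

\medskip\noindent\emph{Case 3: the gaps are odd and $a<b<c$.} Put
\[
A=\frac{a+b}2,\qquad B=\frac{a+c}2,\qquad C=\frac{b+c}2 .
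\]
Then $A+B+C=D$ and $A<B<C<A+B$. Write $A=gp$ and $B=gq$ with $p,q$ coprime, and
let $m=p+q$. The inequalities give $g(m+q)<D<2gm$. A common divisor of $g$ and
$D$ divides $A,B,C$, and hence $a,b,c$. As $D$ is odd, it follows that
$\mu=-2g$ is a unit modulo $D$. Also
\[
\mu p=-(a+b)\equiv c,\qquad \mu q=-(a+c)\equiv b\pmod D .
\]
By Proposition~\ref{prop:good} we are done, unless $L=D$ falls under one of the
exceptions in Lemma~\ref{lem:long}.

Exception (a) gives $B=2A$, that is, $c=a+2b$. Exception (b) gives $C=2A$, that
is, $c=2a+b$. In either case $c=2x+y$, where $\{x,y\}=\{a,b\}$. We now take $c$
as the modulus. Since $D=2c-x$, the two steps $x$ and $-D$ are both congruent
to $x$, which is a unit modulo $c$. So Proposition~\ref{prop:good} applies with
the pair $(1,1)$, unless $c=5$. The list with $c=5$ is $(1,3,5)$, which is in
the table.

Exception (c) gives $(A,B,C)=(2p,2p+2,4p+1)$, so that $(a,b,c)=(1,4p-1,4p+3)$
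and $D=8p+3$. Here $2a\equiv2$ and $2c\equiv3\pmod D$, so it is enough for $D$
to be good for $(2,3)$. By Lemma~\ref{lem:short}, the numbers $7$, $8$ and $10$
are good for $(2,3)$. If $p\ge3$, then so is $D=7+10+10+8(p-3)$. If $p=2$, the
list is $(1,7,11)$, which is the last one in the table.
\end{proof}

\section{Sets of any size}\label{sec:general}

\subsection{A summary of the proof}

From now on the modulus is always $-D$. Suppose first that the gaps are all
close to $D/s$, and let $w$ be the smallest of them. Then $w$ consecutive
translates of one simplex cover most of $\Z_D$. To cover the rest, we let the
order of the gaps change as we pass from one translate to the next, so that $w$
moves from the first place to the last. Each time $w$ passes a larger gap we
use diamonds, and their extra points are exactly what is needed to fill the
space. This is done in Section~\ref{subsec:near}.

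It is enough for the gaps to become nearly equal after multiplication by a unit
of $\Z_D$. In Section~\ref{subsec:multiplier} we show, by a standard Fourier
argument, that a generic list has such a multiplier. The two parts are put
together in Section~\ref{subsec:proofs}.

\subsection{Nearly equal gaps}\label{subsec:near}

\begin{lem}\label{lem:near}
Let $\lambda$ be a unit of $\Z_D$, let $g_i\in[0,D)$ be the residue of
$\lambda d_i$, and let $w=\min g_i$. Suppose that, for some positive integer
$N$,
\[
g_1+\dots+g_s=D\qquad\text{and}\qquad N(D-sw)\le w .
\]
Then $T$ tiles $\Z$. If any two unequal gaps of $T$ differ by at least $D/N$,
then $T$ tiles $[0,2(s+1)D)$.
\end{lem}

\begin{proof}
Reorder the gaps so that $g_1=w$. Write $A_j=g_1+\dots+g_j$ for $1\le j\le s$,
and $h_j=g_{j+1}-w$ for $1\le j\le s-1$. The $h_j$ are non-negative and sum to
$D-sw$. So we can place consecutive, possibly empty, intervals
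$I_1,\dots,I_{s-1}$ inside $[0,w)$, starting at $0$, with $|I_j|=Nh_j$. If
$h_j>0$, choose any set $Y_j\subset I_j$ containing exactly one member of each
residue class modulo $h_j$.

For $x\in[0,w)$ and $1\le j\le s-1$, call $x+A_j$ the \emph{lower} and
$x+A_j+h_j$ the \emph{upper} point of $x$ in layer $j$. We form a set $S_x$
from $x$ itself and one or two points in each layer. If $h_j=0$, the lower and
upper points coincide, and we take this point. Otherwise, let $y\in Y_j$ be
congruent to $x$ modulo $h_j$. We take the lower point if $x<y$, the upper
point if $x>y$, and both if $x=y$.

The points taken in layer $j$ cover $A_j+[0,w+h_j)=[A_j,A_{j+1})$ exactly once.
This is clear if $h_j=0$. If $h_j>0$, consider one residue class: the lower
points cover it as far as $A_j+y$, and the upper points cover it from
$A_j+y+h_j$ onwards. Since $A_1=w$ and $A_s=D$, the sets $S_x$ partition
$[0,D)$.

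Next we check their shape. For $1\le t\le s$, let $P_t(x)$ consist of $x$, its
upper points in layers $j<t$, and its lower points in layers $j\ge t$. Modulo
$D$, the cyclic differences of $P_t(x)$ are
\[
g_2,\ \dots,\ g_t,\ g_1,\ g_{t+1},\ \dots,\ g_s .
\]
Hence $\lambda^{-1}P_t(x)$ is a simplex. If $x$ lies to the right of all the
$I_j$, then $S_x=P_s(x)$. If $x\in I_i$, then we took upper points in layers
$j<i$ and lower points in layers $j>i$. So $S_x$ is $P_i(x)$ or $P_{i+1}(x)$
when $x\notin Y_i$, and is their union when $x\in Y_i$. The two orderings
differ by swapping the adjacent entries $g_1$ and $g_{i+1}$. Thus, for
$x\in Y_i$, Proposition~\ref{prop:twins} shows that $\lambda^{-1}S_x$ is a
diamond. Its twins can be taken to be $z$ and $z+\Delta_i$, where $z$ is any
integer congruent to $\lambda^{-1}(x+A_i)$ and $\Delta_i=d_{i+1}-d_1$. The
first assertion now follows from Lemma~\ref{lem:lift}.

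For the second, we choose the sets $Y_i$ so that every diamond is unwrapped.
Let $h_i>0$. Then $\Delta_i\ne0$, so $|\Delta_i|\ge D/N$. A residue class
modulo $h_i$ offers $N$ candidates for membership of $Y_i$, say $x+th_i$ for
$0\le t<N$. Fix an integer $z\equiv\lambda^{-1}(x+A_i)$. Since
$\lambda^{-1}h_i\equiv\Delta_i\pmod D$, the candidate $x+th_i$ gives a diamond
with twins $z+t\Delta_i$ and $z+(t+1)\Delta_i$. For each $t$, take the interval
between these twins, open on the left and closed on the right. These $N$
intervals together contain $N|\Delta_i|\ge D$ consecutive integers, so one of
them contains a multiple of $D$. We choose the corresponding candidate, and its
diamond is unwrapped by Proposition~\ref{prop:twins}. Lemma~\ref{lem:lift}
completes the proof.
\end{proof}

Already the case $\lambda=N=1$ gives a simple sufficient condition: $T$ tiles
$\Z$ whenever $D\le(s+1)\min d_i$. In particular, every list tiles $\Z$ once a
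sufficiently large constant has been added to all of its entries.

\subsection{Finding a multiplier}\label{subsec:multiplier}

Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer, and
$\chi(\theta)=\exp(2\pi i\theta)$.

\begin{lem}\label{lem:multiplier}
For every $s\ge2$ and $0<\varepsilon<1/2$ there is a number $K$ with the
following property. If $T$ is a $K$-generic list of $s$ gaps, then some unit
$\lambda$ of $\Z_D$ satisfies
\[
\Big\|\frac{\lambda d_i}{D}-\frac1s\Big\|<\varepsilon
\qquad\text{for all }1\le i\le s.
\]
\end{lem}

\begin{proof}
Define a function on $(\R/\Z)^s$ by
\[
F(\theta)=\prod_{i=1}^s\max\big(0,\,1-\|\theta_i\|/\varepsilon\big).
\]
It is a positive multiple of the convolution of the indicator function of a
symmetric box with itself. So its Fourier coefficients $\widehat F(m)$,
$m\in\Z^s$, are non-negative and sum to $F(0)=1$. Also
$\widehat F(0)=\varepsilon^s$. Write $|m|=\max|m_i|$. Choose $R$ and $Q$ so
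that
\[
\sum_{|m|>R}\widehat F(m)<\frac{\varepsilon^s}3,
\qquad\text{and}\qquad
\frac{s\sqrt q}{\varphi(q)}<\frac{\varepsilon^s}3\quad\text{for all }q>Q,
\]
where $\varphi$ is Euler's function. We will show that $K=2QR$ works.

Let $U$ be the group of those units of $\Z_D$ that are congruent to $1$ modulo
$\gcd(s,D)$. Its index in the group of all units is at most $s$. The average
over $\lambda\in U$ of the value of $F$ at the point
$(\lambda d_i/D-1/s)_{i=1}^s$ equals
\begin{equation}\label{eq:average}
\sum_{m\in\Z^s}\widehat F(m)\,c(m),\qquad\text{where}\quad
c(m)=\frac1{|U|}\sum_{\lambda\in U}
\chi\Big(\frac{\lambda\sum m_id_i}{D}-\frac{\sum m_i}{s}\Big).
\end{equation}
It suffices to prove that this average is positive. Fix $m$ with $|m|\le R$,
and write $\sum m_id_i/D=j/q$ in lowest terms, with $q\ge1$. Then $q$ divides
$D$ and $|j|\le qR$.

Suppose that $q\le Q$. The relation $\sum(qm_i-j)d_i=0$ has coefficients of
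absolute value at most $K$, so these coefficients sum to zero. In other words,
$\sum m_i/s=j/q$. It follows that $q$ divides $s$ as well as $D$. Hence
$\lambda\equiv1\pmod q$ for all $\lambda\in U$, and $c(m)=1$.

Suppose instead that $q>Q$. Let $H$ be the image of $U$ in $\Z_q$. Reduction
maps the units of $\Z_D$ onto the units of $\Z_q$, so $|H|\ge\varphi(q)/s$. The
function $S(y)=\sum_{h\in H}\chi(hy/q)$ satisfies
$\sum_{y\in\Z_q}|S(y)|^2=q|H|$ by Parseval's identity, and it is constant on
the $|H|$ elements of $jH$. Therefore $|S(j)|\le\sqrt q$, and
\[
|c(m)|=\frac{|S(j)|}{|H|}\le\frac{s\sqrt q}{\varphi(q)}<\frac{\varepsilon^s}3 .
\]

The terms of the first kind are non-negative and include $m=0$, so they
contribute at least $\varepsilon^s$ to \eqref{eq:average}. The terms of the
second kind contribute less than $\varepsilon^s/3$ in absolute value, and so do
the terms with $|m|>R$. Thus the average is positive.
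\end{proof}

\subsection{Proofs of Theorem~\ref{thm:generic} and
Corollary~\ref{cor:almostall}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $\varepsilon=1/(s(Ns+1))$, so that $1/s-\varepsilon=Ns\varepsilon$. Take
$K$ and $\lambda$ from Lemma~\ref{lem:multiplier}, and define $g_i$ and $w$ as
in Lemma~\ref{lem:near}. Then $|g_i-D/s|<\varepsilon D$ for each $i$. The sum
of the $g_i$ is a multiple of $D$ and differs from $D$ by less than
$s\varepsilon D<D$, so it equals $D$. Moreover,
\[
N(D-sw)<Ns\varepsilon D=(1/s-\varepsilon)D<w .
\]
Both assertions now follow from Lemma~\ref{lem:near}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almostall}]
Let $s=k_1+\dots+k_r$. A single gap $d$ tiles $[0,2d)$, so we may assume that
$s\ge2$. Fix $N$, and take $K$ from Theorem~\ref{thm:generic}. If $T_v$ is not
$K$-generic, then collecting terms gives a relation $\sum n_iv_i=0$ with
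$|n_i|\le sK$. This relation is non-trivial, because $\sum n_i\ne0$. There are
boundedly many such relations, and each has at most $L^{r-1}$ solutions. This
proves the first assertion.

Since $D\le sL$, the number of $v$ having two coordinates that differ by less
than $D/N$ is at most $\binom r2(2sL/N+1)L^{r-1}$. So the proportion of $v$ for
which $T_v$ tiles no interval is at most $r^2s/N+o(1)$. As $N$ was arbitrary,
the second assertion follows.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

For lists with two distinct values, Theorem~\ref{thm:generic} leaves very few
possible exceptions. A non-trivial relation between two coprime positive
integers bounds both of them in terms of its coefficients. Hence, for each $s$,
there are at most finitely many lists of length $s$ with two coprime values
that do not tile $\Z$.

Question~\ref{qn:main} remains open for $s\ge4$. Simplices and diamonds cannot
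settle it on their own, as they require $M$ to be a sum of terms equal to $s$
or $s+1$. For instance, the list $(1,1,1,2,2)$ has no suitable modulus, although
its copies $\{0,1,2,3,5,7\}$ and $\{4,6,8,9,10,11\}$ form an interval. Long
lists of small gaps seem to call for a different idea, even in the following
special case.

\begin{qn}
Does every list with only two distinct values tile $\Z$?
\end{qn}

Finally, the tilings in Theorem~\ref{thm:three} are periodic, but the proof
need not give a tiling of an interval. By Corollary~\ref{cor:almostall}, almost
every triple does tile an interval.

\begin{qn}
Does every list of three gaps tile an interval?
\end{qn}

\end{document}
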